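\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
  {\endinnercustomtheorem}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\m{\mathbf{m}}
\def\f{\mathbf{f}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Self-duality of the local cohomology]{An elementary proof of the
self-duality of the local cohomology of the jacobian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the quotient of $\C[x_0,\dots,x_r]$ by $r+1$ forms with finitely
many common zeros in $\P^r$. It is known that $H^0_\m(R)$ is naturally
self-dual. We deduce this from one determinant identity, by exchanging the
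forms one at a time for powers of linear forms. The isomorphism is given by the
Bezoutian. The proof uses no homological algebra and no earlier duality
theorem, not even Macaulay's.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the duality theorem in Sernesi's paper \cite{Se}
on singular projective hypersurfaces. The theorem is known, and our aim is to
give it a short proof from first principles.

Let $P=\C[x_0,\dots,x_r]$, let $\m=(x_0,\dots,x_r)$, and let $X\subset\P^r$ be
the hypersurface defined by a form $f$ of degree $d$. The quotient $R(f)$ of
$P$ by the partial derivatives of $f$ is the \emph{jacobian ring}. For
nonsingular $X$ it is finite dimensional and, by a theorem of Macaulay,
self-dual. When $X$ acquires isolated singularities $R(f)$ becomes infinite
dimensional, but the duality survives on the submodule $H^0_\m(R(f))$ of
elements killed by a power of $\m$.

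It is irrelevant here that the generators are partial derivatives. The general
statement, which is \cite[Theorem 3.2]{Se}, reads as follows.

\begin{customtheorem}{\ref{T:main}}
Let $f_0,\dots,f_r\in P$ be forms of positive degrees $d_0,\dots,d_r$ with at
most finitely many common zeros in $\P^r$. Put $R=P/(f_0,\dots,f_r)$ and
$\sigma=\sum_i d_i-r-1$. Then there is a natural isomorphism of graded
$P$-modules
\[
[H^0_\m(R)(\sigma)]^\vee\cong H^0_\m(R).
\]
\end{customtheorem}

The result goes back to van Straten, and several proofs are available.
Van Straten and Warmt \cite[Theorem 4.7]{SW} combine a spectral sequence for
the Koszul complex with local duality. Sernesi compares the two hypercohomology
spectral sequences of that complex on $\P^r$. The jacobian case is also in
\cite[Theorem 1]{DS}. The shortest arguments we know of are Huneke's
\cite[Theorem 2.1]{EU}, which belongs to the more general setting of canonical
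modules and Gorenstein local rings, and Franco's \cite{Fr}. Franco passes to a
one-dimensional complete intersection, and there applies linkage, duality for
maximal Cohen--Macaulay modules, and local duality.

All these proofs derive the self-duality from a duality theory set up
beforehand. We need none. The map is written down as a determinant, the
Bezoutian of $f_0,\dots,f_r$. A computation of a few lines
(Proposition \ref{P:exchange}) shows that, in order to prove it bijective, one
may replace a generator by a high power of a linear form. After $r+1$
replacements the ideal is monomial, and the map visibly takes a basis to a
basis. Macaulay's duality theorem is the case of no common zeros, and is proved
at the same time.

Beyond basic facts on projective algebraic sets, we quote only the unmixedness
theorem for $P$ (\cite{Ei}, Proposition 18.9 and Corollary 18.14), in this
form:
\begin{itemize}
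\item[(U)] \emph{If forms $t,f_1,\dots,f_r$ of positive degree have no common
zero in $\P^r$, then $t$ is a nonzerodivisor in $P/(f_1,\dots,f_r)$.}
\end{itemize}

Our tools have a history. That the Bezoutian gives the duality of a finite
complete intersection is classical \cite{SS}, and in the graded case it is the
theory of Morley forms \cite[\S 3.11]{J1}. The map we use and the properties in
Lemma \ref{L:bez} are essentially in Jouanolou's note \cite[\S\S 3--4]{J2}.
There bijectivity is proved by spectral sequences, under a depth hypothesis
which over a field excludes common zeros. Bordered determinants like the one
behind (\ref{E:key}) are paired with linear functionals in \cite{Sf}.
Lemma \ref{L:gen} is standard, and is also the first step in \cite{Fr}.
Changing a system of parameters one element at a time is an old device of local
algebra (compare \cite{No}). What we have not found in the literature is
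Proposition \ref{P:exchange} and the resulting proof.

The map is constructed in \S\ref{S:bez}. In \S\ref{S:dual} we prove that it is
bijective and return to the jacobian ring.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bezoutians and local cohomology}\label{S:bez}

Tensor products are over $\C$. If $M$ is a finite dimensional graded
$P$-module, $M^\vee$ is its dual vector space, with
$(M^\vee)_k=\mathrm{Hom}_\C(M_{-k},\C)$ and $(p\mu)(a)=\mu(pa)$ for $p\in P$.
Zero sets $V(\cdots)$ are taken in $\P^r$.

Let $\f=(f_0,\dots,f_r)$ be any sequence of forms of positive degrees
$d_0,\dots,d_r$, and set
\[
A=P/(f_1,\dots,f_r),\quad R=A/f_0A,\quad N=H^0_\m(R),\quad
\sigma=\sum_i(d_i-1).
\]
The ideal $N\subset R$ is finitely generated, so it is killed by a power of
$\m$ and is finite dimensional.

Write $P\otimes P=\C[x,y]$ and $z=(x_0-y_0,\dots,x_r-y_r)$. For a form $p\in P$
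choose a row $Dp$ of $r+1$ forms in $\C[x,y]$ of degree $\deg p-1$ such that
\[
Dp\cdot z=p(x)-p(y).
\]
For any row $u\in\C[x,y]^{r+1}$ let $[u]$ be the class of
$\det(u,Df_1,\dots,Df_r)$ in $A\otimes A$. Everything will follow from the
identity
\begin{equation}\label{E:key}
(u\cdot z)\,[v]=(v\cdot z)\,[u]\qquad\text{in }A\otimes A.
\end{equation}
To check it, take the square matrix with rows $(w\cdot z,\,w)$, for
$w=u,v,Df_1,\dots,Df_r$. Its first column is a combination of the others, so
its determinant is zero. Expansion along that column gives (\ref{E:key}),
because $Df_i\cdot z=0$ in $A\otimes A$ for $i\ge1$.

The \emph{Bezoutian} of $\f$ is the image of $[Df_0]$ in $R\otimes R$:
\[
\Delta=\Delta(\f)=\det(Df_0,\dots,Df_r)\in R\otimes R.
\]
It is homogeneous of total degree $\sigma$.

\begin{lemma}\label{L:bez}
The Bezoutian has the following properties.
\begin{itemize}
\item[(i)] It does not depend on the choice of the rows $Df_i$. Up to sign, it
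is unchanged by permuting the $f_i$, or by replacing $f_i$ with $f_i+cf_j$,
where $j\ne i$ and $c\in P_{d_i-d_j}$.
\item[(ii)] $p(x)\Delta=p(y)\Delta$ for all $p\in P$.
\item[(iii)] $\Delta\in N\otimes N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e_0,\dots,e_r$ be the standard unit rows.

(i) Permuting rows affects only the sign, so for the first assertion it is
enough to vary $Df_0$. Two choices differ by a row $w$ with $w\cdot z=0$. As
the $z_j$ are independent variables over $\C[y]$, such a row is a combination
of the rows $z_je_k-z_ke_j$, and $[z_je_k-z_ke_j]=0$ by (\ref{E:key}). For the
last assertion take $D(f_i+cf_j)=Df_i+c(x)Df_j+f_j(y)Dc$, and note that
$f_j(y)=0$ in $R\otimes R$.

(ii) With $u=e_j$ and $v=Df_0$, (\ref{E:key}) gives $z_j\Delta=0$ in
$R\otimes R$. The difference $p(x)-p(y)$ is a combination of the $z_j$.

(iii) Let $p$ be a form of degree $>\sigma$. The terms of $p(x)\Delta$ have
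degree $\le\sigma$ in $y$, and those of $p(y)\Delta$ have degree $>\sigma$ in
$y$. By (ii) both products vanish. Hence
$\Delta\in(N\otimes R)\cap(R\otimes N)=N\otimes N$.
\end{proof}

By (iii) we can define
\begin{equation}\label{E:delta}
\delta_\f:N^\vee\longrightarrow N,\qquad
\delta_\f(\mu)=(1\otimes\mu)\Delta .
\end{equation}
This map involves no choice, by (i), and is $P$-linear, by (ii). It takes the
dual of $N_{\sigma-k}$ to $N_k$, so it has degree zero as a map
$[N(\sigma)]^\vee\to N$. Since $\dim N^\vee=\dim N$, it is bijective as soon as
it is surjective.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Self-duality}\label{S:dual}

We keep the notation of \S\ref{S:bez}. The main step is the exchange of one
generator.

\begin{prop}\label{P:exchange}
Let $t$ be a form of positive degree such that $tN=0$ and the sequence
$\f'=(t,f_1,\dots,f_r)$ has no common zero. If $\delta_{\f'}$ is bijective,
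then so is $\delta_\f$.
\end{prop}

\begin{proof}
The ring $B=A/tA$ is finite dimensional, so $H^0_\m(B)=B$ and $\delta_{\f'}$ is
an isomorphism $B^\vee\to B$. We regard the elements of $B^\vee$ as linear
functionals on $A$ that vanish on $tA$.

Let $a\in A$ represent an element of $N$. Since $tN=0$, we have $ta=f_0b$ for
some $b\in A$. Choose $\mu\in B^\vee$ with $\delta_{\f'}(\mu)=b$ in $B$, that
is,
\[
(1\otimes\mu)[Dt]=b+tc\qquad\text{for some }c\in A.
\]
In $B$ we have $\delta_{\f'}(f_0\mu)=f_0b=0$, and therefore $f_0\mu=0$. Thus
$\mu$ vanishes on $f_0A$ as well as on $tA$. Now apply
$1\otimes\mu:A\otimes A\to A$ to the following case of (\ref{E:key}):
\[
\bigl(t(x)-t(y)\bigr)[Df_0]=\bigl(f_0(x)-f_0(y)\bigr)[Dt].
\]
The multiples of $t(y)$ and of $f_0(y)$ go to zero, and what remains is
\[
t\cdot(1\otimes\mu)[Df_0]=f_0(b+tc)=t(a+f_0c).
\]
By (U) we may cancel $t$. Reducing modulo $f_0$, and viewing $\mu$ as a
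functional on $R$, we get $\delta_\f(\mu|_N)=a$ in $R$. So $\delta_\f$ is
surjective.
\end{proof}

To start the exchanges we need the generators in general position.

\begin{lemma}\label{L:gen}
If $V(\f)$ is finite, then by the operations of Lemma \ref{L:bez}(i) one can
make $V(f_1,\dots,f_r)$ finite.
\end{lemma}

\begin{proof}
Order the forms so that $d_0\le\dots\le d_r$. Put $Z_i=V(f_{i+1},\dots,f_r)$,
with $Z_r=\P^r$. Suppose that $\dim Z_i\le i$ for some $i\ge1$, and pick a
point outside $V(\f)$ on each $i$-dimensional component of $Z_i$. At each of
these points one of $f_0,\dots,f_i$ is nonzero. So for general
$c_j\in P_{d_i-d_j}$ the form $f_i+\sum_{j<i}c_jf_j$ vanishes at none of them.
Substituting it for $f_i$ gives $\dim Z_{i-1}\le i-1$. Do this for
$i=r,\dots,1$.
\end{proof}

\begin{theorem}\label{T:main}
If $V(\f)$ is finite, possibly empty, then $\delta_\f$ is an isomorphism of
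graded $P$-modules
\[
[H^0_\m(R)(\sigma)]^\vee\cong H^0_\m(R).
\]
In particular it identifies $H^0_\m(R)_k$ with the dual of
$H^0_\m(R)_{\sigma-k}$, for every $k$.
\end{theorem}

\begin{proof}
By Lemmas \ref{L:bez}(i) and \ref{L:gen} we may assume that $V(f_1,\dots,f_r)$
is finite. Choose a linear form $\ell$ vanishing at none of its points. For
large $n$ we have $\ell^nN=0$, so by Proposition \ref{P:exchange} it suffices
to treat the sequence $(\ell^n,f_1,\dots,f_r)$.

This sequence has no common zero. Since a hypersurface meets every projective
curve, any $r$ of its members have finitely many common zeros. Hence, after a
permutation, the same step replaces $f_1$ by a power of a linear form, then
$f_2$, and so on. We are reduced to a sequence
$(\ell_0^{n_0},\dots,\ell_r^{n_r})$ with no common zero.

Now the $\ell_i$ are a basis of $P_1$, and the monomials $\prod_i\ell_i^{k_i}$
with $0\le k_i<n_i$ are a basis of $R=N$. Taking
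$D(\ell^n)=\sum_{k=0}^{n-1}\ell(x)^{n-1-k}\ell(y)^kD\ell$ we find
\[
\Delta=\det(D\ell_0,\dots,D\ell_r)\sum_{0\le k_i<n_i}
\Bigl(\prod_i\ell_i^{\,n_i-1-k_i}\Bigr)\otimes\Bigl(\prod_i\ell_i^{\,k_i}\Bigr),
\]
where the determinant is a nonzero constant. So (\ref{E:delta}) takes the dual
of the monomial basis to a basis.
\end{proof}

\begin{remarks}\rm
(i) \emph{Naturality.} The choices made in the proof serve only to verify
bijectivity: the isomorphism (\ref{E:delta}) is determined by $\f$. It is also
compatible with changes of generators and of coordinates. If $M$ is an
invertible matrix with entries $M_{ij}\in P_{d_i-d_j}$, and
$\gamma\in\mathrm{GL}_{r+1}(\C)$, then
\[
\Delta(M\f)=\det(M)\,\Delta(\f),\qquad
\Delta(\f\circ\gamma)=\det(\gamma)\,\Delta(\f)(\gamma x,\gamma y).
\]
For the first formula use the rows
$\sum_j\bigl(M_{ij}(x)Df_j+f_j(y)DM_{ij}\bigr)$, and for the second the rows
$(Df_i)(\gamma x,\gamma y)\,\gamma$.

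(ii) \emph{The pairing.} Interchanging $x$ and $y$ in $Df_i$ gives another
admissible row. So $\Delta$ is a symmetric tensor, and the perfect pairing
$\langle a,a'\rangle=\delta_\f^{-1}(a)(a')$ on $N$ is symmetric. The proof of
Proposition \ref{P:exchange} computes it. With $\rho=\delta_{\f'}^{-1}(1)$ one
has $\mu=b\rho$, whence
\[
\langle a,a'\rangle=\rho(ba'),\qquad\text{where } ta=f_0b\text{ in }A.
\]
This has the shape of the classical linking form on a torsion module.
\end{remarks}

For hypersurfaces we recover \cite[Theorem 3.4]{Se}:

\begin{theorem}\label{T:jac}
Let $X=V(f)\subset\P^r$ be a hypersurface of degree $d$ with finitely many
singular points, and let $\sigma=(r+1)(d-2)$. Then $H^0_\m(R(f))_k$ and
$H^0_\m(R(f))_{\sigma-k}$ are naturally dual, for every $k$.
\end{theorem}

\begin{proof}
If $d=1$ then $R(f)=0$. Otherwise the partial derivatives of $f$ have degree
$d-1>0$, and by Euler's formula their common zeros are the singular points of
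$X$. Apply Theorem \ref{T:main}.
\end{proof}

\begin{example}\rm
For the \emph{cuspidal plane cubic} $f=x_0x_1^2+x_2^3$ we have
$\f=(x_1^2,\,2x_0x_1,\,3x_2^2)$ and $\sigma=3$. The saturation of the gradient
ideal is $(x_1,x_2^2)$, so $N$ has the basis $x_1,\ x_1x_2$. In $R\otimes R$,
\[
\Delta=\det\begin{pmatrix}
0&x_1+y_1&0\\ 2x_1&2y_0&0\\ 0&0&3(x_2+y_2)
\end{pmatrix}
=-6\,(x_1x_2\otimes x_1+x_1\otimes x_1x_2),
\]
which exhibits the duality between $N_1$ and $N_2$.
\end{example}

\begin{thebibliography}{SW}

\bibitem[DS]{DS} A. Dimca, M. Saito: Koszul complexes and spectra of projective
hypersurfaces with isolated singularities, arXiv:1212.1081.

\bibitem[Ei]{Ei} D. Eisenbud: \emph{Commutative Algebra with a View Toward
Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer (1995).

\bibitem[EU]{EU} D. Eisenbud, B. Ulrich: Duality and socle generators for
residual intersections, \emph{J. reine angew. Math.} 756 (2019), 183--226.

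\bibitem[Fr]{Fr} D. Franco: Self-duality of the local cohomology of the
Jacobian ring and Gherardelli's Theorem, arXiv:2001.03345.

\bibitem[J1]{J1} J.-P. Jouanolou: Formes d'inertie et r\'esultant: un
formulaire, \emph{Adv. Math.} 126 (1997), 119--250.

\bibitem[J2]{J2} J.-P. Jouanolou: An explicit duality for quasi-homogeneous
ideals, arXiv:math/0607626.

\bibitem[No]{No} D. G. Northcott: On irreducible ideals in local rings,
\emph{J. London Math. Soc.} 32 (1957), 82--88.

\bibitem[SS]{SS} G. Scheja, U. Storch: \"Uber Spurfunktionen bei
vollst\"andigen Durchschnitten, \emph{J. reine angew. Math.} 278/279 (1975),
174--190.

\bibitem[Sf]{Sf} T. R. Seifullin: Extension of bounded root functionals of a
system of polynomial equations, arXiv:0804.2420.

\bibitem[Se]{Se} E. Sernesi: The local cohomology of the jacobian ring,
\emph{Doc. Math.} 19 (2014), 541--565; arXiv:1306.3736.

\bibitem[SW]{SW} D. van Straten, T. Warmt: Gorenstein-duality for
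one-dimensional almost complete intersections -- with an application to
non-isolated real singularities, \emph{Math. Proc. Cambridge Philos. Soc.} 158
(2015), 249--268; arXiv:1104.3070.

\end{thebibliography}

\end{document}
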